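\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Lex}{\mathcal{L}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Fair Before, Fair After:\\ Envy-Free Lotteries over EFX Allocations\\ under Lexicographic Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A best-of-both-worlds guarantee for indivisible goods is a lottery that is fair in expectation and whose every realization is approximately fair. For \emph{lexicographic valuations}, it has been open whether exact envy-freeness in expectation is compatible with realizations that are envy-free up to any good (EFX) and Pareto optimal (PO). The best known results give $9/10$-envy-freeness for any number of agents, and exact envy-freeness for at most three agents.

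We settle the question. Every lexicographic instance has an exactly envy-free lottery over complete allocations that are EFX and PO. The lottery can be computed from the rankings alone in deterministic polynomial time, and it is envy-free for all lexicographic valuations consistent with those rankings.

The proof uses large-gap domination, as Aggarwal, Vaish, and Yadav did for Nash welfare. Domination turns envy-freeness into a stability requirement on the rounding of a fractional matching: agents with similar fractional bundles must receive each set of leftover goods with similar probabilities. We meet this requirement by rounding through a random forest. A mutual-exclusion argument gives the stability constant $1$ that the reduction needs.
\end{abstract}

\section{Introduction}

Indivisible goods often cannot be divided without envy, and there are two standard remedies. One is to randomize, so that no agent envies another \emph{ex ante}, that is, in expectation. The other is to accept a little envy \emph{ex post}, as in envy-freeness up to one good (EF1) or the stronger notion of envy-freeness up to any good (EFX)~\citep{CKM19}. \citet{AFSV24} showed that the two remedies can be combined: additive valuations always admit an envy-free lottery over EF1 allocations. A natural next step is to replace EF1 by EFX.

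This paper studies that step for \emph{lexicographic valuations}, under which an agent would give up all the goods it ranks below $g$ in order to obtain $g$. In this domain, allocations that are EFX and Pareto optimal (PO) always exist~\citep{HSVX21}, so the whole difficulty is in choosing the lottery. \citet{KPVVY25} constructed a lottery over such allocations in which each agent values its own share at no less than $9/10$ of any other share. \citet{PV26} recently obtained exact envy-freeness for three agents. The general case has remained open:

\begin{quote}
\emph{Does every lexicographic instance admit an envy-free lottery over EFX and PO allocations?}
\end{quote}

We show that it does. Large gaps are also central to the work of \citet{AVY26} on a different problem, Nash welfare maximization. They compare two sibling scenarios, in which a good goes to one agent or to another. The large gaps in value let them make this comparison without knowing how the lower-ranked goods are allocated. We make a similar comparison between the two scenarios in which one agent or another receives the leftover goods.

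\subsection{Our results}

We prove an existence theorem, the rounding theorem behind it, and an efficient algorithm. Table~\ref{tab:summary} compares our guarantee with earlier ones.

\paragraph{An exactly envy-free lottery (Section~\ref{sec:existence}).}
For any number of agents and goods, there is an envy-free lottery over complete allocations that are EFX and PO (Theorem~\ref{thm:main}). A single lottery works for all lexicographic valuations that agree with the given rankings.

\paragraph{A stable rounding of fractional matchings (Section~\ref{sec:rounding}).}
Our allocations match each agent to one good and give all unmatched goods to one agent. We call that agent's bundle the \emph{tail}. We round a fractional matching, preserving its marginals, so that two agents' chances of receiving the tails relevant to both differ by no more than the distance between their rows (Theorem~\ref{thm:rounding}). This statement does not involve valuations.

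\paragraph{A polynomial-time algorithm (Section~\ref{sec:algorithm}).}
The lottery in our existence proof may have exponentially large support. A lottery with the same fairness and efficiency guarantees, and with polynomial support, can be found by solving one linear program of polynomial size (Theorem~\ref{thm:algorithm}).

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Valuations & Agents & Ex ante & Ex post & Reference\\
\midrule
Additive & any $n$ & EF & EF1 & \citet{AFSV24}\\
Additive & $2$ & EF & EFX, PO & \citet{A26}\\
Lexicographic & any $n$ & $9/10$-EF & EFX, PO & \citet{KPVVY25}\\
Lexicographic & $3$ & EF & EFX, PO & \citet{PV26}\\
Lexicographic & any $n$ & EF & EFX, PO & Theorems~\ref{thm:main} and~\ref{thm:algorithm}\\
\bottomrule
\end{tabular}
\caption{Best-of-both-worlds guarantees for indivisible goods. EF stands for envy-freeness.}
\label{tab:summary}
\end{table}

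\subsection{Why this combination of guarantees?}

Two natural strengthenings of our theorem are known to be false. First, lexicographic valuations cannot be replaced by additive ones: an envy-free lottery over EFX and PO allocations may fail to exist for three additive agents~\citep{A26}. Second, the ex-ante guarantee cannot be required for \emph{every} additive valuation consistent with the rankings. That requirement, called stochastic-dominance envy-freeness, is incompatible with ex-post EFX in lexicographic instances~\citep{KPVVY25}. Our theorem shows that the conflict disappears when envy is measured by lexicographic valuations, and that agents still need to report only their rankings.

\subsection{Overview of Our Techniques}

\paragraph{A random order is not enough.}
Let $n-1$ agents pick one good each in turn, and let the last agent take the rest. The result is EFX and PO, so it is tempting to choose the order uniformly at random. This fails even for the following small instance.
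\begin{center}
\begin{tabular}{c|ccc}
 & $g_1$ & $g_2$ & $g_3$\\\hline
agent 1 & 12 & 10 & 1\\
agent 2 & 1 & 4 & 2\\
agent 3 & 4 & 1 & 2
\end{tabular}
\end{center}
Agent 1 receives the three goods with probabilities $(\frac12,\frac16,\frac13)$, and agent 2 with probabilities $(0,\frac56,\frac16)$. Agent 1 values these shares at $8$ and $8.5$.

\paragraph{The decomposition matters.}
Like \citet{KPVVY25}, we start instead from simultaneous eating~\citep{BM01}, stopped after one unit of time. This gives an envy-free fractional matching. One then decomposes it into integral matchings and hands out the unmatched goods. For some decompositions, however, every way of doing so creates envy. Consider seven goods and two teams of three agents, with the following rankings.
\begin{center}
\begin{tabular}{c|c}
Team 1 & Team 2\\\hline
$s_1\succ s_2\succ a\succ b\succ c\succ\cdots$ & $s_3\succ s_4\succ a\succ c\succ b\succ\cdots$\\
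$s_1\succ s_2\succ b\succ c\succ a\succ\cdots$ & $s_3\succ s_4\succ b\succ a\succ c\succ\cdots$\\
$s_1\succ s_2\succ c\succ a\succ b\succ\cdots$ & $s_3\succ s_4\succ c\succ b\succ a\succ\cdots$
\end{tabular}
\end{center}
Each agent values its third and fourth goods at about $1$, and later goods at about $0$. Each agent eats a third of each of its top three goods. One decomposition gives the two teams $(a,b)$, $(b,c)$, or $(c,a)$, with equal probabilities. In the first case $c$ is left over, and EFX forces it onto the holder of $a$ or of $b$. Either recipient is then envied ex ante by its teammate whose third choice is $c$, because the only leftover good that this teammate can ever receive is nearly worthless to it.

\paragraph{Domination pays for the tail.}
Suppose that at some moment agent $i$ eats a good that later runs out, while agent $j$ eats a different good. For $i$, its own good is worth more than the other good \emph{together with all the goods that never run out}. Each such moment therefore gives $i$ a surplus that covers one tail, whatever the tail contains. So it suffices to bound $j$'s advantage in receiving tails by the distance between the two agents' fractional bundles (Lemma~\ref{lem:domination}). The surplus has no room to spare, and the bound must hold with constant $1$.

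\paragraph{Random forests and mutual exclusion.}
Let every agent draw a good according to its row of the fractional matching. Let every good draw an agent according to its column, or nobody with the remaining probability. We condition on these draws forming a matching and a rooted forest, and give the tail to a random root. This distribution on matchings is a rectangular version of one due to \citet{NPS21}, and it preserves all marginals.

We then compare the scenario in which $j$ holds a given tail with its sibling, in which $i$ holds it. If the two agents lie in the same tree, reversing a path turns one scenario into the other. If they lie in different trees, transferring one good does. This leaves two error terms, and bounding them separately would give constant $2$. We charge them to mutually exclusive families of forests, so that their coefficients add up to at most $1$.

\subsection{Related Work}

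\paragraph{Best-of-both-worlds fairness.}
Besides the results in Table~\ref{tab:summary}, \citet{FMNP24} obtained ex-ante $1/2$-envy-freeness with ex-post $1/2$-EFX and EF1 for subadditive valuations, also starting from one unit of eating. The closest work to ours is that of \citet{KPVVY25}. The template of eating, rounding, and giving the leftovers to an unenvied agent is theirs. Our contribution is the choice of rounding and an analysis that loses nothing. The three-agent result of \citet{PV26} follows a different route, through allocations that can be made envy-free with subsidies.

\paragraph{Lexicographic valuations.}
\citet{HSVX21} characterized the EFX and PO allocations in this domain. \citet{AVY26} gave approximation algorithms, exact algorithms, and hardness results for Nash welfare; they do not study ex-ante fairness. Like them, we use large gaps to certify pairwise comparisons, and one of our steps resembles their argument showing by mutual exclusion that two normalized counts sum to at most one. Their lemmas concern recursion trees; the lemmas we need are proved here from scratch.

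\paragraph{Rounding with exact marginals.}
Decompositions of fractional matchings go back to \citet{B46}; see \citet{BCKM13} for extensions. In their work on Bernoulli factories, \citet{NPS21} gave an explicit decomposition of a doubly stochastic matrix, in which each permutation is weighted by a sum over arborescences. It is related to the sampling scheme of \citet{S67}. Lemma~\ref{lem:marginals} is the rectangular form of their identity. The stability of this decomposition under an exchange of two agents (Lemma~\ref{lem:stability}) is, to our knowledge, new.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:existence} states the rounding theorem and derives the existence of the lottery from it. Section~\ref{sec:algorithm} gives the algorithm. Appendix~\ref{app:rounding} proves the rounding theorem, and Appendix~\ref{app:serial} verifies the ex-post guarantees.

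\section{Preliminaries}
\label{sec:prelim}

We write $a^+\coloneqq\max\{a,0\}$, and we abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$.

\paragraph{Problem instance.}
There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a strict ranking $\succ_i$ of $M$ and an additive valuation $v_i$. We assume $m\ge n$; Remark~\ref{rem:few} covers the other case.

\paragraph{Lexicographic valuations.}
Let $\Lex_i$ be the cone of nonnegative additive valuations $v$ that satisfy
\begin{equation}\label{eq:gap}
v(g)\ \ge\ v(\{h\in M: g\succ_i h\})\qquad\text{for every } g\in M.
\end{equation}
The instance is \emph{lexicographic} if each $v_i$ satisfies all of the inequalities~\eqref{eq:gap} strictly. In particular, all goods then have positive value.

\paragraph{Allocations and ex-post guarantees.}
An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of all of $M$ among the agents. It is \emph{EFX} if $v_i(A_i)\ge v_i(A_j-g)$ for all $i,j\in N$ and $g\in A_j$. It is \emph{PO} if no allocation gives every agent at least as much value and some agent strictly more.

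\paragraph{Serial allocations.}
An allocation is \emph{serial} if, for some order of the agents, each of the first $n-1$ agents in turn takes its favorite remaining good, and the last agent takes all the goods that are left. The next fact is a special case of the characterization of \citet{HSVX21}. We include its proof in Appendix~\ref{app:serial}.

\begin{lemma}\label{lem:serial}
In a lexicographic instance, every serial allocation is EFX and PO.
\end{lemma}

\paragraph{Lotteries and ex-ante guarantees.}
A \emph{lottery} is a random allocation $A$. It is \emph{envy-free} if $\E[v_i(A_i)]\ge\E[v_i(A_j)]$ for all $i,j\in N$. We call it \emph{universally envy-free} if
\[
\E[v(A_i)]\ge\E[v(A_j)]\qquad\text{for all } i,j\in N\text{ and all } v\in\Lex_i.
\]
This property depends only on the rankings, and it implies envy-freeness in a lexicographic instance.

\paragraph{Matchings.}
A \emph{matching of} $I\subseteq N$ is an injective map $\kappa:I\to M$. Agent $k$ \emph{holds} the good $\kappa(k)$, and $\free(\kappa)\coloneqq M\setminus\kappa(I)$ is the set of \emph{free} goods. A \emph{fractional matching} is a nonnegative $N\times M$ matrix whose rows sum to $1$ and whose columns sum to at most $1$. By the Birkhoff--von Neumann theorem, every fractional matching is a convex combination of polynomially many matchings of $N$. For rational entries, such a \emph{Birkhoff decomposition} can be computed in polynomial time~\citep{B46,BCKM13}.

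\section{An Exactly Envy-Free Lottery}
\label{sec:existence}

This section establishes our main result.

\begin{theorem}[Envy-free lottery]\label{thm:main}
Every profile of rankings admits a universally envy-free lottery over serial allocations. Consequently, every lexicographic instance admits an envy-free lottery over allocations that are EFX and PO.
\end{theorem}

Section~\ref{sec:eating} constructs a fractional matching, and Section~\ref{sec:rounding} states the theorem that rounds it. Section~\ref{sec:domination} shows that the resulting lottery is universally envy-free.

\subsection{The eating matrix and its outcomes}
\label{sec:eating}

\paragraph{Simultaneous eating.}
During the time interval $[0,1)$, every agent eats its favorite available good at unit speed. A good is available until one unit of it has been eaten, at which time it is \emph{exhausted}. Since $m\ge n$, some good is available at every time $t<1$. Let $e_i(t)$ be the good that agent $i$ eats at time $t$, and let $x_{i,g}$ be the total amount of $g$ that $i$ eats. Then $x$ is a fractional matching.

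Let $S$ be the set of goods exhausted strictly before time $1$, and let $R\coloneqq M\setminus S$. The goods of $R$ are available throughout $[0,1)$. Hence the only good of $R$ that agent $i$ can eat is its favorite one, which we call $r_i$. It does eat $r_i$ once all of $S$ is exhausted. So $(x,S,R)$ is admissible in the following sense.

\begin{definition}[Admissible triple]
Let $x$ be a fractional matching and let $(S,R)$ be a partition of $M$. The triple $(x,S,R)$ is \emph{admissible} if every column in $S$ sums to $1$, and every agent $i$ has exactly one good $r_i\in R$ with $x_{i,r_i}>0$.
\end{definition}

For an admissible triple, define
\[
\ell_i\coloneqq x_{i,r_i}\qquad\text{and}\qquad d_{i,j}\coloneqq\sum_{s\in S}(x_{i,s}-x_{j,s})^+ .
\]
Since each row sums to $1$, we have
\begin{equation}\label{eq:ell}
\ell_j-\ell_i=\sum_{s\in S}(x_{i,s}-x_{j,s})\le d_{i,j}.
\end{equation}

\paragraph{Outcomes.}
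An \emph{outcome} is a pair $(\mu,z)$, where $\mu$ is a matching of $N$ and $z$ is an agent, such that
\[
x_{k,\mu(k)}>0\ \text{ for all }k\in N,\qquad S\subseteq\mu(N),\qquad \mu(z)=r_z .
\]
Its \emph{tail} is the set $\free(\mu)+r_z\subseteq R$. Its allocation gives the tail to $z$ and the single good $\mu(k)$ to each $k\ne z$. The next lemma is proved in Appendix~\ref{app:serial}.

\begin{lemma}\label{lem:outcome}
For the triple produced by simultaneous eating, the allocation of every outcome is serial.
\end{lemma}

\subsection{The rounding theorem}
\label{sec:rounding}

For a random outcome, let $p_k(T)$ be the probability that $z=k$ and that the tail equals $T$. Thus $p_k(T)=0$ unless $r_k\in T\subseteq R$.

\begin{theorem}[Stable rounding]\label{thm:rounding}
For every admissible triple $(x,S,R)$, there is a random outcome $(\mu,z)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
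\item $\Pr[\mu(i)=g]=x_{i,g}$ for all $i\in N$ and $g\in M$, and
\item for all distinct $i,j\in N$,
\[
\sum_{T\subseteq R:\ r_i\in T}\bigl(p_j(T)-p_i(T)\bigr)^+\ \le\ d_{i,j}.
\]
\end{enumerate}
\end{theorem}

The full proof is in Appendix~\ref{app:rounding}.

\paragraph{Outline of the proof.}
We add a symbol $\bot$ that carries the missing mass of every column. Each agent $k$ draws a good $\mu(k)$ from its row, and each good $g$ draws $\pi(g)\in N+\bot$ from its column. We regard $\pi(\mu(k))$ as the parent of $k$. We condition on three events: $\mu$ is a matching, every free good draws $\bot$, and the parent relation has no cycle. Finally, $z$ is a uniformly random agent whose parent is $\bot$.

Part~(a) follows by shifting goods along a path. For part~(b), we write $p_j(T)-p_i(T)$ as a multiple of $\ell_j-\ell_i$ plus multiples of the differences $x_{i,s}-x_{j,s}$. We charge the first coefficient to forests on $N-j$ in which $r_i$ is free. We charge each of the others to forests on $N-j$ in which $i$ holds $r_i$. No forest is of both kinds. Degenerate triples, for which the conditioning event can have probability zero, are handled by a separate reduction.

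\subsection{From stability to envy-freeness}
\label{sec:domination}

Let $(x,S,R)$ be the triple produced by simultaneous eating. The next lemma bounds agent $i$'s surplus over agent $j$ before the free goods are handed out, even when $r_j$ is counted as if it were $r_i$.

\begin{lemma}[Domination lemma]\label{lem:domination}
For all distinct $i,j\in N$ and all $v\in\Lex_i$,
\[
\sum_{s\in S}(x_{i,s}-x_{j,s})\,v(s)+(\ell_i-\ell_j)\,v(r_i)\ \ge\ d_{i,j}\cdot v(R-r_i).
\]
\end{lemma}

\begin{proof}
Let $b(t)\coloneqq e_j(t)$ if $e_j(t)\in S$, and $b(t)\coloneqq r_i$ otherwise. The left-hand side equals
\[
\int_0^1\bigl(v(e_i(t))-v(b(t))\bigr)\,dt .
\]
The good $b(t)$ is available at time $t$, so the integrand is nonnegative.

Call a time $t$ \emph{decisive} if $e_i(t)\in S$ and $e_j(t)\ne e_i(t)$. For each $s\in S$, the times at which $i$ eats $s$ and $j$ does not have measure at least $(x_{i,s}-x_{j,s})^+$. So the decisive times have measure at least $d_{i,j}$.

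At a decisive time, $b(t)$ and all goods of $R-r_i$ are available and different from $e_i(t)$. Agent $i$ therefore ranks all of them below $e_i(t)$. Since $b(t)\notin R-r_i$, inequality~\eqref{eq:gap} gives $v(e_i(t))\ge v(b(t))+v(R-r_i)$. Integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\mu,z)$ be the random outcome given by Theorem~\ref{thm:rounding}, and let $A$ be its allocation. By Lemma~\ref{lem:outcome}, $A$ is always serial. Fix distinct agents $i,j$ and a valuation $v\in\Lex_i$. All sums over $T$ below range over subsets of $R$ that contain $r_i$.

Agent $i$ receives $\mu(i)$, and if it holds the tail $T$, it also receives $T-r_i$. By part~(a),
\begin{equation}\label{eq:own}
\E[v(A_i)]=\sum_{s\in S}x_{i,s}\,v(s)+\ell_i\,v(r_i)+\sum_{T}p_i(T)\,v(T-r_i).
\end{equation}
Agent $j$ receives the bundle $\{s\}$ with probability $x_{j,s}$ for each $s\in S$. With the remaining probability $\ell_j$, it receives a subset of $R$. Recall that $r_i$ is $i$'s favorite good in $R$. By~\eqref{eq:gap}, this subset is worth at most $v(r_i)$ if it is a singleton or does not contain $r_i$. Otherwise it is a tail $T$ containing $r_i$, and it is worth $v(r_i)+v(T-r_i)$. Hence
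\begin{equation}\label{eq:other}
\E[v(A_j)]\le\sum_{s\in S}x_{j,s}\,v(s)+\ell_j\,v(r_i)+\sum_{T}p_j(T)\,v(T-r_i).
\end{equation}
Subtract~\eqref{eq:other} from~\eqref{eq:own}. Using Lemma~\ref{lem:domination} and $0\le v(T-r_i)\le v(R-r_i)$, we obtain
\[
\E[v(A_i)]-\E[v(A_j)]\ \ge\ v(R-r_i)\Bigl(d_{i,j}-\sum_T\bigl(p_j(T)-p_i(T)\bigr)^+\Bigr).
\]
The right-hand side is nonnegative by part~(b). So the lottery is universally envy-free, and Lemma~\ref{lem:serial} gives the second assertion of the theorem.
\end{proof}

\section{A Polynomial-Time Algorithm}
\label{sec:algorithm}

We now show how to compute a suitable lottery without sampling forests.

\begin{theorem}[Algorithm]\label{thm:algorithm}
There is a deterministic polynomial-time algorithm that takes the rankings $\succ_1,\dots,\succ_n$ and returns a universally envy-free lottery over serial allocations, as an explicit list of allocations and probabilities.
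\end{theorem}

Two observations make the problem a small linear program. Universal envy-freeness can be tested on finitely many valuations. Also, once the holder of the tail is fixed, the allocation is an affine function of the matching.

\paragraph{Test valuations.}
Let $g_1\succ_i\dots\succ_i g_m$ be agent $i$'s ranking. For $t=1,\dots,m$, define the additive valuation $u_{i,t}$ by
\[
u_{i,t}(g_a)\coloneqq
\begin{cases}
2^{\,t-a-1} & \text{if } a<t,\\
1 & \text{if } a=t,\\
0 & \text{if } a>t.
\end{cases}
\]

\begin{lemma}\label{lem:cone}
$\Lex_i$ is the set of nonnegative linear combinations of $u_{i,1},\dots,u_{i,m}$.
\end{lemma}

\begin{proof}
Map each additive function $v$ to its vector of gaps $\bigl(v(g_a)-\sum_{b>a}v(g_b)\bigr)_{a=1}^m$. This linear map is triangular with unit diagonal, so it is invertible. It sends $\Lex_i$ into the nonnegative orthant, and it sends $u_{i,t}\in\Lex_i$ to the $t$-th unit vector.
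\end{proof}

\paragraph{The linear program.}
Let $(x,S,R)$ be the triple produced by simultaneous eating. The variable $\lambda_z\ge0$ represents the probability that $z$ holds the tail. The variable $y^z_{k,g}\ge0$ represents the probability that $z$ holds the tail and $\mu(k)=g$. The variable $q_{k,g}$ represents the probability that $g\in A_k$. The constraints are
\begin{equation}\label{lp}\tag{Lottery-LP}
\begin{aligned}
\textstyle\sum_{g}y^z_{k,g}&=\lambda_z && \forall z,k\in N,\\
\textstyle\sum_{k}y^z_{k,g}&\le\lambda_z && \forall z\in N,\ g\in M,\\
y^z_{z,r_z}&=\lambda_z && \forall z\in N,\\
\textstyle\sum_{z}y^z_{k,g}&=x_{k,g} && \forall k\in N,\ g\in M,\\
q_{z,g}&=\textstyle x_{z,g}+\lambda_z-\sum_k y^z_{k,g} && \forall z\in N,\ g\in M,\\
\textstyle\sum_g u_{i,t}(g)\,(q_{i,g}-q_{j,g})&\ge0 && \forall i,j\in N,\ 1\le t\le m.
\end{aligned}
\end{equation}
The fifth constraint says that an agent receives $g$ either by being matched to it, or by holding the tail while $g$ is free.

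\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The algorithm computes $x$ and solves~\eqref{lp}. For each $z$ with $\lambda_z>0$, it computes a Birkhoff decomposition of the fractional matching $y^z/\lambda_z$. If a matching $\mu$ has coefficient $\alpha$ in this decomposition, it outputs the allocation of $(\mu,z)$ with probability $\lambda_z\alpha$.

The program is feasible. Indeed, take the probabilities of the random outcome in the proof of Theorem~\ref{thm:main}. They satisfy the first five constraints by Theorem~\ref{thm:rounding}(a) and the definition of an outcome, and the last because $u_{i,t}\in\Lex_i$.

Now consider any feasible solution. The first and fourth constraints give $\sum_z\lambda_z=1$. The third ensures that $\mu(z)=r_z$ for every pair $(\mu,z)$ that is output. By the fourth, the random matching has marginals $x$. It therefore uses only positive entries of $x$ and always covers $S$. So every such pair is an outcome, and its allocation is serial by Lemma~\ref{lem:outcome}. The fifth constraint gives $\Pr[g\in A_k]=q_{k,g}$. The last constraint and Lemma~\ref{lem:cone} then give universal envy-freeness.

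For the running time, note that fewer than $n$ goods are exhausted before time $1$. Each exhaustion time has the form $(1+\sigma)/c$, where $c\le n$ is the number of agents who eat that good and $\sigma$ is the sum of their starting times. Each starting time is $0$ or an earlier exhaustion time. Hence the entries of $x$ have $O(n\log n)$ bits. The program has $O(n^2m)$ variables and constraints, and its other coefficients have $O(m)$ bits. So every step takes polynomial time.
\end{proof}

\begin{remark}[Fewer goods than agents]\label{rem:few}
If $m<n$, append $n-m$ dummy goods to the bottom of every ranking, and delete them from the output. A valuation extended by zeros still satisfies~\eqref{eq:gap}, so the lottery remains universally envy-free. In each realization, $m$ agents pick one real good each in turn. This is EFX and PO by the proof of Lemma~\ref{lem:serial}.
\end{remark}

\begin{remark}[Only the top $n$ gaps matter]
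Lemma~\ref{lem:serial}, Lemma~\ref{lem:domination}, and the proof of Theorem~\ref{thm:main} apply~\eqref{eq:gap} only to goods that the agent eats or picks. These are among its $n$ favorite goods. Hence an envy-free lottery over EFX and PO allocations exists for all positive additive valuations that satisfy~\eqref{eq:gap} strictly at the top $n$ ranks, with no gap condition below them. To compute it, use $v_i$ in place of the test valuations in~\eqref{lp}.
\end{remark}

\section{Conclusion and Future Directions}

For lexicographic valuations and any number of agents, exact ex-ante envy-freeness is compatible with ex-post EFX and Pareto optimality, and the lottery can be computed in polynomial time. The large gaps reduce the problem to a stability property of rounding, and the random forest has that property.

Some questions remain. Does the theorem extend to weakly lexicographic valuations, in which goods may be tied? Does an envy-free lottery over EFX allocations survive if each good is only required to be worth a $\gamma$ fraction of all lower goods, for some $\gamma<1$? Finally, our algorithm bypasses the forest distribution, and we do not know whether that distribution can itself be sampled in polynomial time.

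\clearpage
\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Proof of Theorem~\ref{thm:rounding}}
\label{app:rounding}

Fix an admissible triple $(x,S,R)$. For $Y\subseteq N$, let $M_Y$ be the set of goods $g$ with $x_{k,g}>0$ for some $k\in Y$. Call $Y$ \emph{closed} if $|M_Y|=|Y|$. In Sections~\ref{app:distribution} and~\ref{app:siblings} we assume that no nonempty set is closed. Section~\ref{app:closed} removes this assumption.

\subsection{Forests and their weights}

Introduce a symbol $\bot$ and put
\[
x_{\bot,g}\coloneqq\eps_g\coloneqq1-\sum_{k\in N}x_{k,g}.
\]
Each column is now a probability distribution on $N+\bot$, and $\eps_s=0$ for all $s\in S$. For a matching $\kappa$ of $I$ and a set $G\subseteq M$, write $x(\kappa)\coloneqq\prod_{k\in I}x_{k,\kappa(k)}$ and $\eps(G)\coloneqq\prod_{g\in G}\eps_g$.

Consider a pair $F=(\kappa,\pi)$, where $\kappa$ is a matching of $I\subseteq N$ and $\pi:M\to N+\bot$ is a map. Its \emph{weight} is
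\[
w(F)\coloneqq x(\kappa)\prod_{g\in M}x_{\pi(g),g}.
\]
The \emph{parent} of $k\in I$ is $\pi(\kappa(k))$, which may lie outside $I$. Elements outside $I$ have no parent. The pair is \emph{acyclic} if the parent relation has no cycle, where an agent that is its own parent counts as a cycle. In an acyclic pair, the \emph{chain} of an element of $N+\bot$ starts at that element, follows parents, and ends at the first element outside $I$. A \emph{root} is an agent of $I$ whose parent is $\bot$, and $\rho(F)$ denotes the number of roots.

\begin{definition}[Forests]
Let $(\kappa,\pi)$ be acyclic, where $\kappa$ is a matching of $I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is a \emph{forest on $I$} if $\pi(g)=\bot$ for every free good $g$.
\item For a good $c$, it is a \emph{$c$-forest on $I$} if $c$ is free, $\pi(g)=\bot$ for every free good $g\ne c$, and the chain of $\pi(c)$ ends at $\bot$.
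\end{enumerate}
\end{definition}

Let $Z(I)$ be the total weight of the forests on $I$. Let $Z(I;g)$ be the total weight of those in which $g$ is free.

The purpose of $c$-forests is to describe what remains when the holder of $c$ is deleted.

\begin{lemma}[Deletion]\label{lem:deletion}
Let $I\subseteq N$ and $k\in N\setminus I$. Removing $k$ from the matching, with $\pi$ unchanged, is a bijection from the forests on $I+k$ in which $k$ holds $c$ and the chain of $k$ ends at $\bot$ to the $c$-forests on $I$. The weight of the forest is $x_{k,c}$ times the weight of its image.
\end{lemma}

\begin{proof}
In such a forest, the chain of $k$ continues with $\pi(c)$ and reaches $\bot$ without returning to $k$. So the image is a $c$-forest. Conversely, give $c$ to $k$ in a $c$-forest on $I$. Any cycle would have to contain $k$. But from $k$ we reach $\pi(c)$, and then $\bot$ through agents of $I$. So the result is a forest of the stated kind. The claim about weights is immediate.
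\end{proof}

\subsection{Two counting lemmas}

Fix a matching $\kappa$ of $I$. We define two random directed graphs on $I$.
\begin{itemize}
\item In the \emph{column experiment}, each good $g\in\kappa(I)$ independently draws $\pi(g)\in N+\bot$ from its column. Agent $k$ points to $\pi(\kappa(k))$, if this element lies in $I$.
\item In the \emph{row experiment}, each agent $k\in I$ independently draws a good $\varphi(k)\in M$ from its row. Agent $k$ points to the holder of $\varphi(k)$, if there is one.
\end{itemize}

\begin{lemma}[Reversal]\label{lem:reversal}
The two experiments produce an acyclic graph with the same probability. We denote this probability by $D(\kappa)$.
\end{lemma}

\begin{proof}
We use the standard inclusion--exclusion argument for the matrix-tree theorem. In both experiments each agent has at most one outgoing arc, so distinct cycles are vertex-disjoint. The probability of having no cycle is therefore
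\[
\sum_{\mathcal C}(-1)^{|\mathcal C|}\Pr[\text{all cycles of $\mathcal C$ are present}],
\]
where $\mathcal C$ ranges over families of vertex-disjoint directed cycles on $I$, loops included. Arcs leaving different agents are independent. The arc $k\to k'$ in the column experiment and the arc $k'\to k$ in the row experiment both have probability $x_{k',\kappa(k)}$. Reversing every cycle thus matches the two sums term by term.
\end{proof}

Summing over $\pi$ for each matching gives
\begin{equation}\label{eq:Z}
Z(I)=\sum_{\kappa}x(\kappa)\,\eps(\free(\kappa))\,D(\kappa),
\end{equation}
where $\kappa$ ranges over the matchings of $I$. Restricting the sum to matchings that leave $g$ free gives $Z(I;g)$.

\begin{lemma}[Shifting]\label{lem:shifting}
For every $I\subseteq N$ and every good $c$, the $c$-forests on $I$ have total weight $Z(I)$. For every good $g\ne c$, the $c$-forests on $I$ in which $g$ is free have total weight at most $Z(I;g)$.
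\end{lemma}

\begin{proof}
A \emph{trail} is a sequence $P=(g_0,k_1,g_1,\dots,k_p,g_p)$ with $p\ge0$ and $g_0=c$, where the $g_t$ are distinct goods and the $k_t$ are distinct agents of $I$. Let $\kappa_0$ be a matching of $I\setminus\{k_1,\dots,k_p\}$ that uses no good of $P$. Let $G$ be the set of goods used by neither $P$ nor $\kappa_0$. Define
\[
\omega(P,\kappa_0)\coloneqq\Bigl(\prod_{t=1}^p x_{k_t,g_{t-1}}\,x_{k_t,g_t}\Bigr)\,\eps_{g_p}\;x(\kappa_0)\,\eps(G)\,D(\kappa_0).
\]
We evaluate the sum of $\omega(P,\kappa_0)$ over all such pairs in two ways.

\smallskip\noindent\emph{First count: $k_t$ holds $g_t$.}
A $c$-forest $(\kappa,\pi)$ determines a trail by the rules $k_t=\pi(g_{t-1})$ and $g_t=\kappa(k_t)$, stopping when $\pi(g_p)=\bot$. Let $\kappa_0$ be the restriction of $\kappa$ to the other agents. The free goods of $\kappa$ are then $G+c$.

Given $(P,\kappa_0)$, it only remains to choose $\pi$ on the goods used by $\kappa_0$. The agents of $P$ lead to $\bot$, so they lie on no cycle. The choice therefore gives a $c$-forest exactly when it creates no cycle among the agents of $\kappa_0$. By the column experiment, these choices have total weight $D(\kappa_0)$. So the $c$-forests that determine $(P,\kappa_0)$ have total weight $\omega(P,\kappa_0)$.

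\smallskip\noindent\emph{Second count: $k_t$ holds $g_{t-1}$.}
Expand $D(\kappa)$ in~\eqref{eq:Z} by the row experiment. This expresses $Z(I)$ as the sum of
\[
x(\kappa)\,\eps(\free(\kappa))\prod_{k\in I}x_{k,\varphi(k)}
\]
over all pairs $(\kappa,\varphi)$ whose graph is acyclic. Such a pair determines a trail: let $k_t$ be the holder of $g_{t-1}$, let $g_t=\varphi(k_t)$, and stop when $g_p$ is free. Acyclicity ensures that nothing repeats. Again let $\kappa_0$ be the restriction of $\kappa$ to the other agents. This time the free goods of $\kappa$ are $G+g_p$.

Given $(P,\kappa_0)$, it only remains to choose $\varphi$ on the agents of $\kappa_0$. The agents of $P$ lead to a free good, so the sole condition is that there be no cycle among the agents of $\kappa_0$. By the row experiment, these choices have total weight $D(\kappa_0)$. So the pairs that determine $(P,\kappa_0)$ contribute $\omega(P,\kappa_0)$ to $Z(I)$.

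\smallskip
Comparing the two counts proves the first statement. For the second, a good $g\ne c$ is free in a $c$-forest exactly when $g\in G$. In that case $g$ is also free in the corresponding terms of the second count, and those terms are part of $Z(I;g)$.
\end{proof}

\subsection{The distribution and its marginals}
\label{app:distribution}

Assume now that no nonempty set is closed, and write $Z\coloneqq Z(N)$.

\begin{lemma}\label{lem:positive}
$Z>0$.
\end{lemma}

\begin{proof}
Let $\mu$ be a matching with a positive coefficient in a Birkhoff decomposition of $x$. Then $x(\mu)>0$, and $\eps_g>0$ for every $g\in\free(\mu)$. Draw an arc from $k\in N$ to $k'\in N+\bot$ whenever $x_{k',\mu(k)}>0$. Let $Y$ be the set of agents from which $\bot$ cannot be reached.

For each $k\in Y$, the whole unit mass of column $\mu(k)$ lies in rows of $Y$. These $|Y|$ columns use up all the mass of those rows. So $M_Y=\mu(Y)$, which means that $Y$ is closed and hence empty.

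For each $k$, let $\pi(\mu(k))$ be the successor of $k$ on a shortest path to $\bot$. Let $\pi(g)=\bot$ for every free good $g$. Then $(\mu,\pi)$ is a forest of positive weight.
\end{proof}

\paragraph{The random outcome.}
Sample a forest $F=(\mu,\pi)$ on $N$ with probability $w(F)/Z$. Every chain of $F$ ends at $\bot$, so $F$ has a root. Let $z$ be a uniformly random root.

Since $w(F)>0$, the matching $\mu$ uses only positive entries of $x$. Moreover, every good $g$ with $\pi(g)=\bot$ has $\eps_g>0$ and therefore lies in $R$. This applies to all free goods and to $\mu(z)$. Hence $S\subseteq\mu(N)$ and $\mu(z)=r_z$, so $(\mu,z)$ is an outcome.

\begin{lemma}[Marginals]\label{lem:marginals}
For every agent $k$ and good $c$, we have $Z(N-k)=Z$ and $\Pr[\mu(k)=c]=x_{k,c}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:deletion} and~\ref{lem:shifting}, the forests on $N$ in which $k$ holds $c$ have total weight $x_{k,c}\,Z(N-k)$. Summing over $c$ gives $Z=Z(N-k)$. Dividing by $Z$ gives the probability.
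\end{proof}

This proves part~(a) of Theorem~\ref{thm:rounding} under our assumption.

\subsection{Comparing sibling scenarios}
\label{app:siblings}

\begin{lemma}[Stability]\label{lem:stability}
The random outcome of Section~\ref{app:distribution} satisfies part~\textup{(b)} of Theorem~\ref{thm:rounding}.
\end{lemma}

\begin{proof}
Fix distinct agents $i,j$, and let $J\coloneqq N\setminus\{i,j\}$. A set $T$ with $r_j\notin T$ has $p_j(T)=0$ and contributes nothing. So throughout the proof, $T$ ranges over the subsets of $R$ that contain both $r_i$ and $r_j$. We allow $r_i=r_j$.

\smallskip\noindent\textbf{Step 1: removing the holder of the tail.}
For $k\in\{i,j\}$, let $\mathcal F_k(T)$ be the set of forests on $N-k$ whose set of free goods is $T$, and define
\[
Q_k(T)\coloneqq\sum_{F\in\mathcal F_k(T)}\frac{w(F)}{1+\rho(F)}.
\]
Take $F\in\mathcal F_k(T)$ and give the free good $r_k$ to $k$. Since $\pi(r_k)=\bot$, the result is a forest on $N$ in which $k$ is a root. It has weight $\ell_k\,w(F)$ and $1+\rho(F)$ roots. Every forest on $N$ in which $k$ is a root, $k$ holds $r_k$, and the free set is $T-r_k$ arises exactly once in this way. Therefore
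\begin{equation}\label{eq:pQ}
Z\cdot p_k(T)=\ell_k\,Q_k(T).
\end{equation}

In a forest of $\mathcal F_j(T)$, the chain of $i$ ends either at $j$ or at $\bot$. We call the forest \emph{linked} in the first case and \emph{split} in the second. For $\mathcal F_i(T)$, we use the same terms with $i$ and $j$ exchanged.

\smallskip\noindent\textbf{Step 2: linked forests.}
Let $(\kappa,\pi)\in\mathcal F_j(T)$ be linked, with chain $i=k_0,k_1,\dots,k_p=j$. For $0\le t<p$, put $g_t=\kappa(k_t)$, so that $\pi(g_t)=k_{t+1}$. Reverse the chain by setting
\[
\kappa'(k_{t+1})=g_t\quad\text{and}\quad\pi'(g_t)=k_t\qquad(0\le t<p).
\]
Agent $i$ now holds nothing, and everything else is unchanged.

Then $\kappa'$ is a matching of $N-i$ with free set $T$. Agents off the chain keep their parents, and agents on the chain now lead to $i$. So $(\kappa',\pi')$ is a linked forest in $\mathcal F_i(T)$, with the same roots as before. It also has the same weight, because each $g_t$ contributes the factor $x_{k_t,g_t}\,x_{k_{t+1},g_t}$ both before and after. Reversing again undoes the operation. Hence the linked forests contribute the same amount, say $B(T)$, to $Q_j(T)$ and to $Q_i(T)$.

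\smallskip\noindent\textbf{Step 3: split forests.}
For $s\in S$, let $C_s(T)$ be the sum of $w(F)/(1+\rho(F))$ over all $s$-forests $F$ on $J$ whose set of free goods is $T+s$.

Consider a split forest of positive weight in $\mathcal F_j(T)$, and let $s$ be the good held by $i$. We have $x_{i,s}>0$, and $s\ne r_i$ because $r_i$ is free. So $s\in S$. Since $\eps_s=0$, agent $i$ is not a root, and deleting it does not change the number of roots. By Lemma~\ref{lem:deletion}, the split forests in which $i$ holds $s$ therefore contribute $x_{i,s}\,C_s(T)$ to $Q_j(T)$. The same argument applies with $i$ and $j$ exchanged, and it leads to the same $s$-forests on $J$. Thus
\[
Q_j(T)=B(T)+\sum_{s\in S}x_{i,s}\,C_s(T),\qquad
Q_i(T)=B(T)+\sum_{s\in S}x_{j,s}\,C_s(T).
\]
Together with~\eqref{eq:pQ}, this gives
\begin{equation}\label{eq:difference}
Z\bigl(p_j(T)-p_i(T)\bigr)=(\ell_j-\ell_i)\,Q_j(T)+\ell_i\sum_{s\in S}(x_{i,s}-x_{j,s})\,C_s(T).
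\end{equation}

\smallskip\noindent\textbf{Step 4: summing over tails.}
Every $T$ contains $r_i$, and every factor $1/(1+\rho(F))$ is at most $1$. Hence
\[
\sum_T Q_j(T)\le Z(N-j;r_i)
\qquad\text{and}\qquad
\sum_T C_s(T)\le Z(J;r_i)\quad\text{for each } s\in S.
\]
The second bound uses Lemma~\ref{lem:shifting} with $c=s$ and $g=r_i$. Take positive parts in~\eqref{eq:difference}, sum over $T$, and apply~\eqref{eq:ell}. We obtain
\begin{equation}\label{eq:twoterms}
Z\sum_T\bigl(p_j(T)-p_i(T)\bigr)^+\ \le\ d_{i,j}\Bigl(Z(N-j;r_i)+\ell_i\,Z(J;r_i)\Bigr).
\end{equation}

\smallskip\noindent\textbf{Step 5: mutual exclusion.}
Take a forest on $J$ in which $r_i$ is free, and give $r_i$ to $i$. Since $\pi(r_i)=\bot$, the result is a forest on $N-j$. This operation is injective and multiplies the weight by $\ell_i$. So $\ell_i\,Z(J;r_i)$ is at most the total weight of the forests on $N-j$ in which $i$ holds $r_i$. The other term, $Z(N-j;r_i)$, is the total weight of the forests on $N-j$ in which $r_i$ is free. These two families are disjoint, so
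\[
Z(N-j;r_i)+\ell_i\,Z(J;r_i)\ \le\ Z(N-j)\ =\ Z,
\]
where the equality is Lemma~\ref{lem:marginals}. Substituting into~\eqref{eq:twoterms} and dividing by $Z$ completes the proof.
\end{proof}

\subsection{Closed sets}
\label{app:closed}

It remains to treat admissible triples that have a nonempty closed set. Let $Y$ be an inclusion-maximal closed set. The rows of $Y$ place mass $|Y|$ on the $|Y|$ columns of $M_Y$. So the submatrix on $Y\times M_Y$ is doubly stochastic, and no other agent has a positive entry in $M_Y$. We match $Y$ to $M_Y$ at random, according to a Birkhoff decomposition of this submatrix.

\paragraph{The case $Y=N$.}
Here $S\subseteq M_Y$, and $r_k\in M_Y$ for every agent $k$. Let $z$ be the agent matched to $r_1$. Then $x_{z,r_1}>0$, so $r_z=r_1$ and we have an outcome. Part~(a) is immediate. The tail is always $T_0=(M\setminus M_Y)+r_1$, and $p_k(T_0)=x_{k,r_1}$. If $r_i\notin T_0$, the sum in part~(b) is zero. Otherwise $r_i=r_1$, and~\eqref{eq:ell} gives
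\[
p_j(T_0)-p_i(T_0)\le\ell_j-\ell_i\le d_{i,j}.
\]

\paragraph{The case $Y\ne N$.}
Restricting $(x,S,R)$ to the agents $N\setminus Y$ and the goods $M\setminus M_Y$ gives an admissible triple. It has no nonempty closed set, since the union of such a set with $Y$ would be closed. Take its random outcome from Section~\ref{app:distribution}, and add the random matching of $Y$. This is an outcome of the original triple, and it satisfies part~(a).

For $i,j\notin Y$, the restriction does not change $d_{i,j}$, so part~(b) follows from Lemma~\ref{lem:stability}. If $j\in Y$, then $j$ never holds the tail. If $i\in Y$, then $r_i\in M_Y$ never belongs to the tail. In both cases the sum in part~(b) is zero. This completes the proof of Theorem~\ref{thm:rounding}. \qed

\section{Missing Proofs from Sections~\ref{sec:prelim} and~\ref{sec:existence}}
\label{app:serial}

\begin{proof}[Proof of Lemma~\ref{lem:serial}]
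Let $A$ be serial, and let $z$ be the last agent. Each other agent ranks its pick above every good of $A_z$, so by~\eqref{eq:gap} it does not envy $z$. All other bundles are singletons. Hence $A$ is EFX.

Now let $A'$ be an allocation with $v_k(A'_k)\ge v_k(A_k)$ for all $k$. We show by induction along the picking order that each $k\ne z$ keeps its pick in $A'$. The goods that $k$ ranks above its pick are earlier picks, so by induction they belong to other agents in $A'$. The goods that it ranks below its pick are together worth strictly less than the pick. So $A'_k$ contains the pick. It follows that $A'_z\subseteq A_z$. All values are positive, so $A'_z=A_z$, and then $A'=A$. Hence $A$ is PO.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outcome}]
Let $(\mu,z)$ be an outcome. Let $\tau(g)$ be the exhaustion time of $g$ if $g\in S$, and let $\tau(g)=1$ if $g\in R$. Order the agents $k\ne z$ by nondecreasing $\tau(\mu(k))$, and put $z$ last.

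Fix $k\ne z$ and a good $g\succ_k\mu(k)$. Since $x_{k,\mu(k)}>0$, agent $k$ eats $\mu(k)$ at some time $t<\tau(\mu(k))$. By that time $g$ is exhausted. So $g\in S$ and $\tau(g)<\tau(\mu(k))$. The matching $\mu$ covers $S$, and $\mu(z)\in R$. Therefore $g$ is held by an agent who precedes $k$. This shows that $\mu(k)$ is the favorite remaining good of $k$ at its turn. Agent $z$ receives all the goods that are left, so the allocation is serial.
\end{proof}

\end{document}
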